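\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fn}{\mathfrak n}\nc{\fu}{\mathfrak u}
\nc{\fz}{\mathfrak z}\nc{\fj}{\mathfrak j}\nc{\ff}{\mathfrak f}
\nc{\fgl}{\mathfrak{gl}}\nc{\fsl}{\mathfrak{sl}}\nc{\fso}{\mathfrak{so}}
\nc{\osp}{\mathfrak{osp}}\nc{\psl}{\mathfrak{psl}}\nc{\dg}{\dot{\mathfrak g}}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\NN}{\mathbb N}\nc{\QQ}{\mathbb Q}\nc{\HH}{\mathbb H}
\nc{\CO}{\mathcal O}\nc{\cI}{\mathcal I}\nc{\cL}{\mathcal L}\nc{\cK}{\mathcal K}
\nc{\cP}{\mathcal P}\nc{\cM}{\mathcal M}\nc{\cU}{\mathcal U}
\nc{\DS}{\operatorname{DS}}\nc{\dex}{\operatorname{dex}}\nc{\Ext}{\operatorname{Ext}}
\nc{\Hom}{\operatorname{Hom}}\nc{\End}{\operatorname{End}}\nc{\Ker}{\operatorname{Ker}}
\nc{\ch}{\operatorname{ch}}\nc{\sdim}{\operatorname{sdim}}\nc{\str}{\operatorname{str}}
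\nc{\Gr}{\operatorname{Gr}}\nc{\disc}{\operatorname{disc}}\nc{\res}{\operatorname{res}}
\nc{\Id}{\operatorname{Id}}\nc{\ol}{\overline}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}
\setcounter{section}{-1}

\title[Extension graphs for affine superalgebras]
{On the extension graph and the Duflo--Serganova functor for affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of M.~Gorelik for all symmetrizable Kac--Moody superalgebras: the extension graph of the integrable modules in the category $\CO$ has a bipartition which is respected by the Duflo--Serganova functor. In the affine case we define the bipartition by an explicit formula on all simple highest weight modules of non-critical level, and we show that the functor takes each of them to a completely reducible module. As a consequence, at every non-critical level it takes modules over a simple affine vertex superalgebra to modules over the simple affine vertex superalgebra of smaller rank.
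\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be an odd element of a Lie superalgebra $\fg$ with $[x,x]=0$. The Duflo--Serganova functor~\cite{DS} assigns to a $\fg$-module $N$ the module $\DS_x(N):=\Ker x/xN$ over $\fg_x:=\DS_x(\fg)$. Given a category $\mathcal C$ of $\fg$-modules, M.~Gorelik~\cite{G1} considers $\ZZ_2$-valued maps $\dex$ on the simple objects of $\mathcal C$ and of $\DS_x(\mathcal C)$ with the following properties.
\begin{itemize}
\item[(Dex1)] If $\dex(L_1)=\dex(L_2)$, then $\Ext^1(L_1,L_2)=0$.
\item[(Dex2)] Each simple subquotient $L'$ of $\DS_x(L)$ has $\dex(L')=\dex(L)$.
\end{itemize}
Such maps are known to exist for finite-dimensional modules over finite-dimensional Kac--Moody superalgebras~\cite{HW},\cite{GH},\cite{G2} and for integrable modules over $\fgl(1|n)^{(1)}$~\cite{GS1}. These cases were settled by computing the extensions and the modules $\DS_x(L)$. It is conjectured in~\cite{G1} that such a map exists for the integrable modules in the category $\CO$ over any Kac--Moody superalgebra.

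\begin{thmA}
The conjecture holds for every indecomposable symmetrizable Kac--Moody superalgebra.
\end{thmA}

Here integrability may be understood in the weak sense of Kac and Wakimoto, see~\ref{pfA}. The open case is that of affine superalgebras, and for them we prove more. Let $\delta$ be the basic imaginary root. A weight $\lambda$ is {\em non-critical} if $(\lambda+\rho,\delta)\neq0$. For $z\in\CC$ we write $z\prec0$ if $\operatorname{Re}z<0$, or if $\operatorname{Re}z=0$ and $\operatorname{Im}z<0$. For a simple module $L$ with a highest weight vector $v_\lambda$ of non-critical weight $\lambda$ and of parity $p(v_\lambda)$ we set
\begin{equation}\label{dex}
\ell(\lambda):=\#\Bigl\{\alpha\in\Delta^+\Bigm|\ \frac{(\lambda+\rho,\alpha)}{(\lambda+\rho,\delta)}\prec0\Bigr\},
\quad \dex(L):=p(v_\lambda)+\ell(\lambda)\in\ZZ_2.
\end{equation}
We call $x$ {\em standard} if it is a sum of root vectors for pairwise orthogonal isotropic roots from a base which is obtained from the given one by odd reflections.

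\begin{thmB}
Let $\fg$ be a symmetrizable affine Kac--Moody superalgebra with an isotropic real root, or any affine superalgebra from~\ref{list}. Let $L,L'$ be simple highest weight modules of non-critical level.
\begin{enumerate}
\item If $\dex(L)=\dex(L')$, then $\Ext^1_{\CO}(L,L')=0$.
\item For a standard $x$ the module $\DS_x(L)$ is a direct sum, with finite multiplicities, of simple highest weight $\fg_x$-modules $L''$ with $\dex(L'')=\dex(L)$.
\end{enumerate}
If the even part of the underlying finite-dimensional superalgebra acts locally finitely on $L$, then $(2)$ holds for every odd $x$ in this superalgebra with $[x,x]=0$.
\end{thmB}

Thus $\DS_x(L)$ can be read off from the supercharacter of $L$, with no cancellation. Let $V_k(\dg)$ be the simple affine vertex superalgebra of level $k$ attached to a finite-dimensional superalgebra $\dg$.

\begin{corC}
Let $\dg$ be as in~\ref{list}, let $k$ be non-critical and let $x\in\dg$ be odd with $[x,x]=0$. Then $\DS_x(V_k(\dg))$ is completely reducible over $\dg_x^{(1)}$, and its vertex subalgebra generated by $\dg_x$ is $V_k(\dg_x)$. In particular, $\DS_x$ takes $V_k(\dg)$-modules to $V_k(\dg_x)$-modules.
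\end{corC}

Earlier results in this direction concern special levels. An isomorphism $\DS_x(V_k(\dg))\cong V_k(\dg_x)$ is obtained in~\cite{GS2} for certain integrable and admissible levels, and in~\cite{ADS} for two orthosymplectic families. The effect of $\DS_x$ on the invariants of affine blocks is described in~\cite{G3}.

\subsection{Remark}
We do not treat non-symmetrizable superalgebras, and we make no claim about the conjecture for them. Part (1) of Theorem B fails at the critical level. Already for $\fsl(2)^{(1)}$ and a generic critical $\lambda$, the modules $L(\lambda)$, $L(\lambda-\delta)$, $L(\lambda-2\delta)$ form a triangle in the extension graph.

\subsection{Methods}
We compute neither the extension graph nor $\DS_x(L)$. Both parts of Theorem B are deduced from a parity property of the $\fn$-cohomology of $L$ (Theorem~\ref{parity}).

By theorems of Schechtman--Varchenko~\cite{SV} and Khoroshkin--Varchenko~\cite{KV}, this cohomology is a stalk of an intersection complex on a space of coloured divisors on the line. Sheaves of this kind are studied in~\cite{BFS} and~\cite{Saw}. The weights on them give a $v$-analogue $Q$ of the decomposition matrix, as in~\cite{KL}. The derivative of $Q$ at $v=1$ is governed by the Jantzen sum formula, as in~\cite{GJ}. Our main step is to find the derivative at $v=-1$. We use the positivity of the Euler characteristic of perverse sheaves on $\CC^*$ (cf.~\cite{GL}) to reduce this to a count of paths of length two in the linkage graph. This count is what produces the formula~(\ref{dex}).

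For the second part, we recover the cohomology of the complex $(L,x)$ from the $\fn$-cohomology of $L$ in weights which are far out in the direction of $x$. The complex then splits by a parity argument of the kind used in~\cite{CPS} and~\cite{JMW}.

\subsection{Content of the paper}
In Section~\ref{secdex} we fix notation, state Theorem~\ref{parity} and deduce (Dex1) from it. Section~\ref{secJ} deals with the Jantzen sum formula and the path count. The sheaves are introduced in Section~\ref{secsh}, and Theorem~\ref{parity} is proved in Section~\ref{secpar}. Section~\ref{secDS} is devoted to $\DS_x$. The results stated above are collected in Section~\ref{secend}.

\subsection{Index of definitions and notation}
We work over $\CC$. The parity change functor is $\Pi$, and $\equiv$ means congruence modulo $2$ unless another modulus is indicated. The {\em total parity} of a (co)homology class is its parity plus its degree.

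\begin{center}
\begin{tabular}{lcl}
$\fg$, $\dg$, $\Delta^+$ & & \ref{list}\\
$\fg^c$, $\rho$, $\Psi$ & & \ref{core}, \ref{Psi}\\
simple iso-set, $\deg$ & & \ref{iso}\\
$q(\mu)$, $c(\gamma)$, $A$ & & \ref{defA}\\
$X_\gamma$, $\cI_{\mu,\gamma}$ & & \ref{defX}\\
$P$, $Q$, $R$, $B$ & & \ref{defP}, \ref{defB}\\
$\fg_x$, $\fu$, $\ell_x$ & & \ref{gx}
\end{tabular}
\end{center}

\section{Affine superalgebras and the map $\dex$}\label{secdex}
We refer to~\cite{vdL},\cite{S},\cite{GS3} for the structure of Kac--Moody superalgebras.

\subsection{The algebras}\label{list}
Let $\dg$ be one of
$$\fsl(m|n)\ (m\neq n),\quad \fgl(n|n),\quad \osp(m|2n),\quad D(2|1;a),\quad F(4),\quad G(3).$$
Let $\fg=\CC K\oplus\CC d\oplus\bigoplus_j\dg_jt^j$ be either $\dg^{(1)}$ or one of the twisted affinizations $\osp(2m|2n)^{(2)}$, $\fsl(m|2n)^{(2)}$, $\fsl(2m+1|2n+1)^{(4)}$, where $\fsl$ is replaced by $\fgl$ if the two sizes are equal. By the underlying finite-dimensional superalgebra we mean $\dg_0$, the coefficient of $t^0$. We allow all small values of $m$ and $n$, in order to get a list which is closed under $\DS_x$.

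Let $\fh$ be the Cartan subalgebra, $\Delta\subset\fh^*$ the set of roots and $\delta$ the weight of $t$. The set $\Delta$ is finite modulo $\ZZ\delta$. The roots outside $\ZZ\delta$ are {\em real} and have multiplicity one. A real linear functional $\theta$ with $\theta(\delta)>0$ and $0\notin\theta(\Delta)$ defines a positive system $\Delta^+$ and a decomposition $\fg=\fn^-\oplus\fh\oplus\fn$. The set in~(\ref{dex}) is finite and consists of real roots. We write $M(\lambda)$ and $L(\lambda)$ for the Verma module and its simple quotient, and $h_\alpha\in\fh$ for the element with $\mu(h_\alpha)=(\mu,\alpha)$.

\subsection{The algebra $\fg^c$}\label{core}
If $\dg=\fgl(n|n)$ with $n\geq1$, let $\fg'\subset\fg$ be spanned by $\fh$ and the loops with values in $\fsl(n|n)$. Let $\fz^\pm$ be spanned by the elements $\Id t^j\in\fg$ with $\pm j>0$, and set $\fg^c:=\fg'/(\fz^+\oplus\fz^-)$. In the other cases $\fg^c:=\fg$.

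The invariant form on $\fg^c$ is non-degenerate. Its positive and negative parts $\fn^c,\fn^{c,-}$ are generated by root vectors $e_i,f_i$ ($i\in I$) of weights $\pm\alpha_i$ with $[e_i,f_j]=\delta_{ij}h_{\alpha_i}$. Apart from the cases below, $\fg^c$ is an indecomposable affine Kac--Moody superalgebra with the base $\{\alpha_i\}$, and every symmetrizable affine one with an isotropic real root occurs. The remaining cases are seen directly from the root systems:
\begin{itemize}
\item for $\dg=0,\ \fso(2),\ \fgl(1|1)$ the set $I$ is empty or infinite, and the matrix $((\alpha_i,\alpha_j))$ is zero;
\item for $\fso(4)^{(1)}$ this matrix has two blocks of type $A_1^{(1)}$;
\item for $\fgl(2|2)^{(2)}$ it has type $A(1|1)^{(1)}$, but the $\alpha_i$ are linearly dependent.
\end{itemize}
We fix a Weyl vector $\rho$, so that $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$ for all $i$. For $\dg=\fgl(n|n)$ with $n\geq1$ one has $(\rho,\delta)=0$.

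\begin{lem}\label{Psi}
Let $\dg=\fgl(n|n)$, $n\geq1$, and let $L$ be a simple highest weight $\fg$-module of non-critical level. Then $\Psi(L):=L^{\fz^+}/\fz^-L^{\fz^+}$ is a simple $\fg^c$-module with the same highest weight space, and
$$H_\bullet(\fn^-,L)\cong H_\bullet(\fn^{c,-},\Psi(L)).$$
\end{lem}
\begin{proof}
Take a diagonal matrix $J$ with $\str J\neq0$ and $\str J^2=0$ (in the twisted case, an eigenvector of the twisting automorphism). Let $\fj^\pm$ be spanned by the elements $Jt^j\in\fg$ with $\pm j>0$. The spaces $\fz^\pm,\fj^\pm$ generate a Heisenberg algebra whose centre acts by a non-zero scalar. Hence $L=S(\fz^-\oplus\fj^-)\otimes L^{vac}$, where $L^{vac}$ is killed by $\fz^+\oplus\fj^+$. In these terms $L^{\fz^+}=S(\fz^-)\otimes L^{vac}$ and $\Psi(L)\cong L^{vac}$.

Since $L$ is free over the central subalgebra $\fz^-$ of $\fn^-$, we have $H_\bullet(\fn^-,L)=H_\bullet(\fn^-/\fz^-,L/\fz^-L)$. By the PBW theorem, $L/\fz^-L$ is induced from the $\fn^{c,-}$-module $\Psi(L)$. Shapiro's lemma now gives the formula. Taking $H_0$, we see that $\Psi(L)$ is a highest weight module. The contravariant form of $L$ restricted to $L^{\fz^+}=(\fz^-L)^\perp$ has the kernel $\fz^-L^{\fz^+}$, so $\Psi(L)$ is simple.
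\end{proof}

\subsection{Simple iso-sets}\label{iso}
Let $S\subset\Delta^+$ be a set of pairwise orthogonal isotropic real roots which are linearly independent modulo $\delta$. We call $S$ a {\em simple iso-set} if there is a real linear functional $\deg$ which vanishes on $S$ and is positive on $\delta$ and on $\Delta^+\setminus S$. If $\fg^c$ is Kac--Moody, this just means that $S$ lies in the base. The odd reflection at $\beta\in S$ replaces $\beta$ by $-\beta$ in $\Delta^+$ and in $S$, and $\rho$ by $\rho+\beta$.

\begin{lem}\label{odd}
Let $\{\beta\}$ be a simple iso-set.
\begin{enumerate}
\item If $\mu$ is non-critical and $(\mu,\beta)=0$, then $\ell(\mu+j\beta)\equiv\ell(\mu)$ for all $j$.
\item The odd reflection at $\beta$ does not change $\dex(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the root spaces counted by $\ell(\mu)$ span a module over the algebra $\fsl(1|1)$ generated by $\fg_{\pm\beta}$. The eigenspaces of $h_\beta$ with non-zero eigenvalues have even dimension. So, modulo $2$, only the roots orthogonal to $\beta$ matter, and these do not distinguish $\mu$ from $\mu+j\beta$.

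For (2), let $\lambda$ be the highest weight. If $(\lambda,\beta)\neq0$, then $\lambda+\rho$ is unchanged, while $p(v_\lambda)$ and $\ell(\lambda)$ both change by one. If $(\lambda,\beta)=0$, then $v_\lambda$ is unchanged and $\lambda+\rho$ increases by $\beta$, so (1) applies.
\end{proof}

\begin{thm}\label{parity}
Let $L$ be a simple highest weight module of non-critical level over $\fg$ or $\fg^c$. Then the spaces $H_\bullet(\fn^-,L)_\mu$ and $H^\bullet(\fn,L)_\mu$ are concentrated in the total parity $\dex(L)+\ell(\mu)$.
\end{thm}

\subsection{Reduction to the Kac--Moody case}\label{red}
The two spaces are dual via the contravariant form, so we consider the first one. By Lemma~\ref{Psi} we may work with $\fg^c$. Then $\fn^{c,-}$ is the direct sum of the negative parts of the contragredient superalgebras attached to the blocks of $((\alpha_i,\alpha_j))$, and $L$ is a tensor product of simple modules over them. Different blocks are orthogonal, so $\ell$ is additive. By the K\"unneth formula it is enough to treat one block, for which we may take a realization with linearly independent simple roots.

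Consider a zero block of size one. If $(\lambda,\alpha_i)\neq0$, the homology is $\CC v_\lambda$. Otherwise $\alpha_i$ is real isotropic, the homology is spanned by the classes $f_i^k\otimes v_\lambda$ of total parity $p(v_\lambda)$, and $\ell$ does not depend on $k$. So it remains to prove the theorem for an indecomposable affine Kac--Moody superalgebra. This is done in Sections~\ref{secJ}--\ref{secpar}.

\subsection{Proof of Theorem B (1)}
Let $0\to L'\to E\to L\to0$ be non-split, and let $\lambda,\nu$ be the highest weights of $L,L'$. By duality we may assume that $\nu\not>\lambda$. Then $E$ is a quotient of $M(\lambda)$, so $\nu<\lambda$ and $L'$ is a quotient of the maximal submodule $M^1$ of $M(\lambda)$. Therefore $H_1(\fn^-,L)_\nu=H_0(\fn^-,M^1)_\nu$ contains a non-zero class of parity $p(v_\nu)$. Theorem~\ref{parity} gives $p(v_\nu)+1\equiv\dex(L)+\ell(\nu)$, that is, $\dex(L')\neq\dex(L)$. \qed

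\section{The Jantzen sum formula}\label{secJ}
In Sections~\ref{secJ}--\ref{secpar} the algebra $\fg$ is an indecomposable symmetrizable affine Kac--Moody superalgebra, and all highest weights are non-critical. The parity of roots extends to a homomorphism $p:\ZZ\Delta\to\ZZ_2$.

\subsection{The matrix $A$}\label{defA}
Set $q(\mu):=(\mu+\rho,\mu+\rho)$. For $0\neq\gamma\in\ZZ\Delta$ set
$$c(\gamma):=\sum_{\alpha\in\Delta,\ n\geq1,\ n\alpha=\gamma}(-1)^{(n-1)p(\alpha)}\dim\fg_\alpha .$$
Let $\alpha$ be a real root with $\alpha/2\notin\Delta$, and let $n\geq1$. Then $c(n\alpha)=1$ if $\alpha$ is even, and $c(n\alpha)=(-1)^{n-1}$ if $\alpha$ is isotropic. If $\alpha$ is odd and non-isotropic, then $c(n\alpha)$ is $1$ for odd $n$ and $0$ for even $n$. For all other $\gamma\notin\ZZ\delta$ one has $c(\gamma)=0$. Define
$$A(\mu,\nu):=\begin{cases}c(\mu-\nu)&\text{if }\mu>\nu\text{ and }q(\mu)=q(\nu),\\0&\text{otherwise.}\end{cases}$$
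Since $q(\mu)\neq q(\mu-j\delta)$ for $j\neq0$, the entries of $A$ are $0,\pm1$. The formula for the Shapovalov determinant (see~\cite{GK}) gives the sum formula for the Jantzen filtration of $M(\mu)$:
\begin{equation}\label{sum}
\sum_{j>0}\ch M(\mu)^j=\sum_\nu A(\mu,\nu)\ch M(\nu).
\end{equation}
Here $M(\mu)^1$ is the maximal submodule.

\begin{lem}\label{generic}
Let $\gamma>0$. Assume that $q(\mu)=q(\mu-\gamma)$ and that $q(\mu)\neq q(\mu-\gamma')$ for all $0<\gamma'<\gamma$ which are not proportional to $\gamma$. In the following statements we disregard all weights which are not $\geq\mu-\gamma$.
\begin{enumerate}
\item If $c(\gamma)=0$, then $M(\mu)=L(\mu)$.
\item Let $c(\gamma)\neq0$. If $(\gamma,\gamma)=0$, write $\gamma=n\beta$ with $\beta\in\Delta$; otherwise set $n:=1$, $\beta:=\gamma$. Put $\mu_k:=\mu-k\beta$. For $0\leq k<n$ the maximal submodule of $M(\mu_k)$ is $L(\mu_{k+1})$. For $0\leq k\leq n$ the space $H_i(\fn^-,L(\mu_k))$ is one-dimensional of weight $\mu_{k+i}$ if $k+i\leq n$, and is zero otherwise.
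\end{enumerate}
\end{lem}
\begin{proof}
One has $q(\mu)-q(\mu-s\gamma)=s(1-s)(\gamma,\gamma)$, and an isotropic real root is primitive in $\ZZ\Delta$. So in case (1) the right side of~(\ref{sum}) vanishes. In case (2), for $M(\mu_k)$ it equals $\sum_{l>k}(-1)^{l-k-1}\ch M(\mu_l)$. By descending induction on $k$ this sum telescopes to $\ch L(\mu_{k+1})$, which gives the first claim. The second one follows from the long exact sequence of homology.
\end{proof}

\begin{prop}\label{count}
If $A(\mu,\nu)\neq0$, then
$$A^2(\mu,\nu)\equiv1+\ell(\mu)+\ell(\nu)+p(\mu-\nu).$$
\end{prop}
\begin{proof}
Set $y:=\mu+\rho$, $y':=\nu+\rho$, $\gamma:=y-y'$, and scale the form so that $(y,\delta)=1$. For a positive system $\Delta'$ in which $\gamma$ is positive, put
$$n(y):=\#\{\alpha\in\Delta'\mid(y,\alpha)\prec0\},\qquad T:=\sum_zc(y-z)c(z-y'),$$
where $z$ satisfies $(z,z)=(y,y)$ and $y-z,\,z-y'\in\NN\Delta'\setminus\{0\}$. We have to prove that
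\begin{equation}\label{Tn}
T+n(y)+n(y')\equiv1+p(\gamma)
\end{equation}
for $\Delta'=\Delta^+$. The vector $\gamma$ is a multiple of a real root. So we can pass from $\Delta^+$ to a system in which $\gamma$ is a multiple of a simple root by a chain of even and odd reflections at simple roots not proportional to $\gamma$. The vectors $y,y'$ are kept fixed in this process.

{\em Step 1: the left side of~(\ref{Tn}) is unchanged modulo $2$ by such a reflection.} Let $\alpha$ be the simple root. A term with $z\notin(y+\ZZ\alpha)\cup(y'+\ZZ\alpha)$ occurs for both systems or for neither. A term with $z$ on one of these two lines occurs for exactly one system. So $T$ changes, modulo $2$, by $T_1+T_2$, where $T_1$ (resp., $T_2$) is the sum of $c(y-z)c(z-y')$ over $z\in y+\ZZ\alpha$, $z\neq y$ (resp., $z\in y'+\ZZ\alpha$, $z\neq y'$) with $(z,z)=(y,y)$. Let $\epsilon$ be the number of zeros among $(y,\alpha)$ and $(y',\alpha)$. The sum $n(y)+n(y')$ changes by an even number if $\alpha$ is odd and non-isotropic, since $\alpha$ and $2\alpha$ are reversed together. In the other cases it changes by $\epsilon$ modulo $2$.

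Let $\alpha$ be non-isotropic, and set $m:=2(y,\alpha)/(\alpha,\alpha)$ and $m':=2(y',\alpha)/(\alpha,\alpha)$. Then $m-m'$ is an integer, which is even if $\alpha$ is odd. The only possible points are $z=s_\alpha y$ in $T_1$ and $z=s_\alpha y'$ in $T_2$. If $m\notin\ZZ$, then $T_1=T_2=\epsilon=0$. For $m\in\ZZ$ note that
$$c(s_\alpha y-y')=c(y-s_\alpha y')=:C.$$
If $\alpha$ is odd, then $T_1\equiv mC\equiv m'C\equiv T_2$. If $\alpha$ is even, then $T_1=C$ for $m\neq0$ and $T_1=0$ for $m=0$, and similarly for $T_2$. Thus $T_1+T_2\equiv\epsilon C$. Finally, $\epsilon=1$ implies $C=c(\gamma)=\pm1$.

Let $\alpha$ be isotropic. Then $T_1+T_2\equiv\epsilon C$ with $C:=\sum_{j\neq0}c(\gamma-j\alpha)$. If $\epsilon=1$, then $(\gamma,\alpha)\neq0$. In this case
$$C+c(\gamma)\equiv\sum_{n\geq1}\dim U_n,\qquad U_n:=\bigoplus_{n\alpha'\in\gamma+\ZZ\alpha}\fg_{\alpha'}.$$
Each $U_n$ is a finite-dimensional $\fsl(1|1)$-module on which $h_\alpha$ acts by $(\gamma,\alpha)/n\neq0$, so its dimension is even. Hence $C$ is odd, as required.

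{\em Step 2: (\ref{Tn}) holds if $\gamma=j\alpha$ for a simple root $\alpha$.} If $\alpha$ is non-isotropic, then $y'=s_\alpha y$, $T=0$ and $p(\gamma)=p(\alpha)$. The reflection $s_\alpha$ permutes the positive roots not proportional to $\alpha$. Each of the $1+p(\alpha)$ remaining positive roots is counted in exactly one of $n(y)$, $n(y')$. If $\alpha$ is isotropic, then $T\equiv j-1$ and $p(\gamma)\equiv j$, and $n(y)\equiv n(y')$ by Lemma~\ref{odd} (1).
\end{proof}

\section{Sheaves on spaces of polynomials}\label{secsh}

\subsection{Notation}\label{defX}
For $\gamma=\sum\gamma_i\alpha_i\geq0$ set $|\gamma|:=\sum\gamma_i$. Let $X_\gamma\cong\CC^{|\gamma|}$ be the space of tuples $(F_i)_{i\in I}$ of monic polynomials of degrees $\gamma_i$ in a variable $t$. Let $j:X^\circ_\gamma\to X_\gamma$ be the embedding of the open set where all $F_i(0)\neq0$. The group $\CC^*$ acts on $X_\gamma$ by scaling the roots, and it contracts $X_\gamma$ to the point $0:=(t^{\gamma_i})$. Taking $p(\alpha_i)\in\{0,1\}$, consider the multivalued function
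$$\Phi_{\mu,\gamma}:=\prod_iF_i(0)^{-(\mu,\alpha_i)}\disc(F_i)^{\frac{(\alpha_i,\alpha_i)+1-p(\alpha_i)}2}\prod_{i<i'}\res(F_i,F_{i'})^{(\alpha_i,\alpha_{i'})}.$$
It defines a local system of rank one on a dense open set. Let $\cI_{\mu,\gamma}$ be the intermediate extension of this local system to $X_\gamma$, normalized to be perverse, and let $\cI^\circ_{\mu,\gamma}$ be its restriction to $X^\circ_\gamma$. Modulo $\ZZ$, the function $\Phi_{\mu,\gamma}$ is homogeneous of degree $(q(\mu-\gamma)-q(\mu))/2$. Since the action is contracting, the stalk and the costalk of $\cI_{\mu,\gamma}$ at $0$ are $H^\bullet(X_\gamma,\cI_{\mu,\gamma})$ and $H_c^\bullet(X_\gamma,\cI_{\mu,\gamma})$.

\begin{prop}\label{KV}
Fix $\gamma$. If the numbers $(\alpha_i,\alpha_{i'})$ and $(\mu,\alpha_i)$ are close enough to zero, then for all $k$
$$\dim H^{-k}(\cI_{\mu,\gamma})_0=\dim H_k(\fn^-,L(\mu))_{\mu-\gamma}.$$
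\end{prop}
\begin{proof}
We use two known results.
\begin{itemize}
\item[(a)] (\cite{KV}, Sections 5 and 6.) Consider a central arrangement in $\CC^m$ whose hyperplanes carry complex exponents close to zero. The intersection cohomology of $\CC^m$ with coefficients in the corresponding local system is the cohomology of the image of the Shapovalov map from the flag complex to the Aomoto complex. This identification respects any finite group of linear symmetries of the arrangement and its exponents.
\item[(b)] (\cite{SV}, Section 6.) Take the hyperplanes $t_a=t_b$ and $t_a=0$ with the exponents $b_{ab}$ and $-l_a$. Let $\ff$ be the free Lie algebra on $m$ generators. View $\ff$ and $\cU(\ff)$ as the negative part and the Verma module of the contragredient algebra without Serre relations for the data $(b_{ab}),(l_a)$. Then the flag complex in degree $m-k$, twisted by the sign character, is the multilinear part of the Chevalley complex $\Lambda^k\ff\otimes\cU(\ff)$. Up to sign, the Shapovalov map is given by the contravariant forms on $\ff$ and $\cU(\ff)$.
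\end{itemize}
Take $m=|\gamma|$, colour $\gamma_i$ of the coordinates by $i$, and take as $b_{ab}$ and $l_a$ the corresponding numbers $(\alpha_i,\alpha_{i'})$ and $(\mu,\alpha_i)$. Then $X_\gamma=\CC^m/G$ for $G=\prod S_{\gamma_i}$. The sheaf $\cI_{\mu,\gamma}$ is the $\chi$-isotypic part of the direct image of the intersection complex of $\CC^m$, where $\chi$ is the product of the sign characters of the $S_{\gamma_i}$ with $\alpha_i$ even. By (a) and (b), its stalk at $0$ is computed by the $\chi'$-isotypic part of the image of the contravariant form on the multilinear Chevalley complex. Here $\chi'$ is the product of the sign characters with $\alpha_i$ odd.

The free Lie algebra, the Verma module, the differential and the contravariant forms are functorial in the superspaces $V_i$ of generators of colour $i$, with the usual sign rule. Their components of degree $\gamma$ are therefore obtained from the multilinear ones by applying $-\otimes_G\bigotimes_iV_i^{\otimes\gamma_i}$. For $V_i=\CC f_i$ this functor is exact and picks out the $\chi'$-isotypic part. The quotients of the free Lie superalgebra and of its Verma module by the kernels of the forms are $\fn^-$ and $L(\mu)$. So the complex in question is $(\Lambda^\bullet\fn^-\otimes L(\mu))_{\mu-\gamma}$.
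\end{proof}

\subsection{Reduction to small rational exponents}\label{rat}
Fix $\lambda$ and $\gamma_0>0$, and set $\Lambda:=\{\mu\mid\lambda-\gamma_0\leq\mu\leq\lambda\}$. From now on all matrices are indexed by $\Lambda$. We claim that the data $\mathbf a:=((\alpha_i,\alpha_{i'}),(\lambda,\alpha_i))$ can be replaced by rational data, as close to zero as we wish, without changing $A$ or the numbers $\dim H_k(\fn^-,L(\mu))_\nu$ for $\mu,\nu\in\Lambda$.

Let $Z$ be the smallest subspace defined over $\QQ$ which contains $\mathbf a$, and let $T$ be the torus $\exp(\pi iZ)$. The sheaves $\cI_{\mu,\mu-\nu}$ make sense for each point of $Z$ and depend only on its image in $T$. The dimensions of their stalks are constant on a dense Zariski open set $T^\circ\subset T$. Indeed, Deligne's construction of the intermediate extension can be carried out over $\CC[T]$. By generic freeness it commutes with specialization after one function is inverted.

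The curve $\exp(\pi i\varepsilon\mathbf a)$ is Zariski dense in $T$, so it meets $T^\circ$ for arbitrarily small $\varepsilon\neq0$. Passing from $\mathbf a$ to $\varepsilon\mathbf a$ only rescales the form. There are also arbitrarily small rational points $\mathbf a'\in Z$ over $T^\circ$. We choose one for which $(\lambda+\rho,\delta)$ and the non-zero numbers among the $q(\mu)-q(\nu)$ remain non-zero; all of these are rational linear forms in $\mathbf a$. The matrix part of $\mathbf a'$ is proportional to that of $\mathbf a$, except for $D(2|1;a)^{(1)}$ with $a\notin\QQ$. In that case a generic choice gives $D(2|1;a')^{(1)}$, which has the same roots. So $A$ is unchanged. Proposition~\ref{KV}, applied to $\varepsilon\mathbf a$ and to $\mathbf a'$, shows that the homology is unchanged as well.

Until the end of Section~\ref{secpar} the data are rational and small. In particular, Proposition~\ref{KV} applies and $|q(\mu)-q(\nu)|<2$ on $\Lambda$.

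\subsection{The matrices $P,Q,R$}\label{defP}
Our local systems now have finite order, so they are direct summands of direct images of constant sheaves under finite coverings. We use the theory of weights for mixed Hodge modules~\cite{Sa}, with complex coefficients; the analogous $\ell$-adic theory is in~\cite{BBD}. For a mixed complex $V$ on a point we set
$$[V]:=\sum_{i,w}(-1)^iv^{-w}\dim\Gr^W_wH^i(V)\in\ZZ[v^{\pm1}].$$
A bar denotes the substitution $v\mapsto v^{-1}$.

Let $\mu\geq\nu$ and $\gamma:=\mu-\nu$. The sheaf $\cI_{\mu,\gamma}$ is pure of weight $|\gamma|$. Its stalk at $0$ has weights $\leq|\gamma|$, and its global cohomology has weights $\geq|\gamma|$. These two coincide, so the stalk is pure. By Proposition~\ref{KV},
\begin{equation}\label{P}
P(\mu,\nu):=v^{|\gamma|}[(\cI_{\mu,\gamma})_0]=\sum_k(-v)^k\dim H_k(\fn^-,L(\mu))_\nu .
\end{equation}
The dual local system is the complex conjugate one. So Verdier duality shows that $H^k_c(X_\gamma,\cI_{\mu,\gamma})$ is pure of weight $|\gamma|+k$ and has dimension $\dim H_k(\fn^-,L(\mu))_\nu$.

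The embedding $j$ is affine, so $j_!\cI^\circ_{\mu,\gamma}$ is perverse. Its weights are $\leq|\gamma|$, and its quotient of weight $|\gamma|$ is $\cI_{\mu,\gamma}$. Let $V(\mu,\gamma)$ be the multiplicity space of the skyscraper at $0$ in the semisimple sheaf $\Gr^Wj_!\cI^\circ_{\mu,\gamma}$. Set
$$Q(\mu,\nu):=v^{|\gamma|}[V(\mu,\gamma)],\qquad R(\mu,\nu):=v^{|\gamma|}[H^\bullet_c(X^\circ_\gamma,\cI^\circ_{\mu,\gamma})].$$
The matrices $P,Q,R$ are unitriangular, and
\begin{equation}\label{pos}
Q(\mu,\nu)\in v\NN[v]\quad\text{for }\mu>\nu .
\end{equation}

\begin{lem}\label{fact}
Embed $X_{\gamma-\gamma'}$ in $X_\gamma$ by $(G_i)\mapsto(t^{\gamma'_i}G_i)$. Then
$$\Gr^Wj_!\cI^\circ_{\mu,\gamma}\cong\bigoplus_{0\leq\gamma'\leq\gamma}V(\mu,\gamma')\otimes\cI_{\mu-\gamma',\gamma-\gamma'}.$$
Consequently $QP=1$ and $R=Q\ol P$, and $Q(\mu,\nu)|_{v=1}=[M(\mu):L(\nu)]$.
\end{lem}
\begin{proof}
Put $\gamma'':=\gamma-\gamma'$, and let $Z_{\gamma'}\cong X^\circ_{\gamma''}$ be the stratum where each $F_i$ vanishes at zero to order exactly $\gamma'_i$. Let $W\subset X_{\gamma'}\times X^\circ_{\gamma''}$ consist of the pairs $(F,G)$ with all $\res(F_i,G_{i'})\neq0$. The multiplication map $W\to X_\gamma$ is \'etale. The preimage of $Z_{\gamma'}$ is $\{0\}\times X^\circ_{\gamma''}$, and it maps isomorphically onto $Z_{\gamma'}$. Up to a constant and a single-valued unit,
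$$\Phi_{\mu,\gamma}(FG)=\Phi_{\mu,\gamma'}(F)\,\Phi_{\mu-\gamma',\gamma''}(G)\prod_{i,i'}\Bigl(\frac{\res(F_i,G_{i'})}{G_{i'}(0)^{\gamma'_i}}\Bigr)^{(\alpha_i,\alpha_{i'})}.$$
The last factor defines a local system $\cU$ of finite order on the whole of $W$, and $\cU$ is trivial on $\{0\}\times X^\circ_{\gamma''}$. Hence the pullback of $\Gr^Wj_!\cI^\circ_{\mu,\gamma}$ to $W$ is
$$\bigl(\Gr^Wj_!\cI^\circ_{\mu,\gamma'}\boxtimes\cI^\circ_{\mu-\gamma',\gamma''}\bigr)\otimes\cU.$$
Its largest summand supported on $\{0\}\times X^\circ_{\gamma''}$ is $V(\mu,\gamma')\otimes\cI^\circ_{\mu-\gamma',\gamma''}$. This determines the simple summands of $\Gr^Wj_!\cI^\circ_{\mu,\gamma}$ whose support has its generic point in $Z_{\gamma'}$, and proves the first claim.

For $\gamma\neq0$ the stalk of $j_!\cI^\circ_{\mu,\gamma}$ at $0$ is zero, which gives $QP=1$. Applying $H_c^\bullet$ gives $R=Q\ol P$. Finally, (\ref{P}) and the Euler--Poincar\'e principle show that $P|_{v=1}$ is inverse to the decomposition matrix.
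\end{proof}

\subsection{The matrix $B$}\label{defB}
Since $R=Q\ol Q^{-1}$, we have $R\ol R=1$, and $R=1$ at $v=\pm1$. Write $R=1+(v-v^{-1})B$, where $B$ has entries in $\ZZ[v^{\pm1}]$. The identity $R\ol R=1$ becomes $B-\ol B=(v-v^{-1})B\ol B$, and the identity $R\ol Q=Q$ becomes $Q-\ol Q=(v-v^{-1})B\ol Q$. We divide by $v-v^{-1}$ and specialize $v$. With a prime denoting $d/dv$, we get
\begin{equation}\label{der}
B'(1)=B(1)^2,\qquad Q'(s)=B(s)Q(s)\quad\text{for }s=\pm1.
\end{equation}

\section{Proof of Theorem~\ref{parity}}\label{secpar}
Let $\cL_s$ be the local system on $\CC^*$ defined by $z^s$. Tensoring by $\cL_s$ does not change Euler characteristics.

\begin{lem}\label{Gm}
Let $\cK$ be a mixed complex on $\CC^*$ with Euler characteristic $\chi$. Assume that $\dim H_c^\bullet(\CC^*,\cK\otimes\cL_s)\leq1$ for infinitely many $s\in\QQ/\ZZ$. Then for some $k\in\ZZ$
$$[H_c^\bullet(\CC^*,\cK)]\equiv\chi v^k\pmod{v^2-1}.$$
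\end{lem}
\begin{proof}
Let $\cM$ run over the pure graded pieces of the perverse cohomology sheaves of $\cK$. Each $\cM$ is semisimple. Write $\cM=\cM'\oplus\cM''$, where $\cM''$ is constant and $\cM'$ has no constant summand. Then $[H^\bullet_c(\cM'')]$ is divisible by $v^2-1$, and $\chi(\cM'')=0$. Further, $H_c^{-1}(\cM')=0$ because $\CC^*$ is affine, and $H^1_c(\cM')=0$ because $\cM'$ has no constant quotient. So $[H_c^\bullet(\cM')]$ is a sum of $\chi(\cM)\geq0$ powers of $v$.

For all but finitely many $s$, no $\cM\otimes\cL_s$ has a constant summand. Then each of these sheaves has $H_c^\bullet$ only in degree zero, so $\dim H_c^\bullet(\cK\otimes\cL_s)=\sum_{\cM}\chi(\cM)$. This sum is therefore at most one, and the lemma follows.
\end{proof}

\begin{prop}\label{BA}
For $\mu>\nu$ there is $k\in\ZZ$ such that
$$B(\mu,\nu)\equiv A(\mu,\nu)v^k\pmod{v^2-1}.$$
\end{prop}
\begin{proof}
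Put $\gamma:=\mu-\nu$. Fix $i$ with $\gamma_i>0$, and let $Y\subset X^\circ_\gamma$ be given by $F_i(0)=1$. The action map $\CC^*\times Y\to X^\circ_\gamma$ is a Galois covering, whose group $\Gamma$ consists of the roots of unity of order dividing $\gamma_i$. The pullback of $\cI^\circ_{\mu,\gamma}$ is $\cL_a[1]\boxtimes\cI_Y$, where $\cI_Y$ is perverse on $Y$ and $a=(q(\nu)-q(\mu))/2$. If $a\neq0$, then $H^\bullet_c(\CC^*,\cL_a)=0$, so $B(\mu,\nu)=0=A(\mu,\nu)$. From now on $a=0$.

Choose $\eta\in\fh^*$ with all $(\eta,\alpha_{i'})\in\ZZ$ and $(\eta,\gamma)=0$, such that $(\eta,\gamma')\neq0$ for all $0<\gamma'<\gamma$ not proportional to $\gamma$. The function
$$\phi:=\prod_{i'}F_{i'}(0)^{-(\eta,\alpha_{i'})}:X^\circ_\gamma\to\CC^*$$
is invariant under scaling, and $\Phi_{\mu+s\eta,\gamma}=\Phi_{\mu,\gamma}\phi^s$. Set $\cK:=(\phi_!\cI_Y)^\Gamma$. The group $\Gamma$ acts trivially on $H_c^\bullet(\CC^*)$, so the projection formula gives
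\begin{equation}\label{prod}
H^\bullet_c(X^\circ_\gamma,\cI^\circ_{\mu+s\eta,\gamma})\cong H_c^\bullet(\CC^*)[1]\otimes H_c^\bullet(\CC^*,\cK\otimes\cL_s).
\end{equation}
Taking $s=0$, we get $B(\mu,\nu)=v^{|\gamma|-1}[H_c^\bullet(\CC^*,\cK)]$.

Now let $s\neq0$ be small and rational. Then $\tilde\mu:=\mu+s\eta$ is non-critical and satisfies the assumptions of Lemma~\ref{generic}. The results of Section~\ref{secsh} apply to the interval between $\tilde\mu-\gamma$ and $\tilde\mu$. By Lemma~\ref{fact}, the dimension of~(\ref{prod}) is at most
$$\sum_{\kappa}[M(\tilde\mu):L(\kappa)]\cdot\dim H_\bullet(\fn^-,L(\kappa))_{\tilde\mu-\gamma}.$$
By Lemma~\ref{generic} this number is $0$ if $c(\gamma)=0$ and is $2$ otherwise. So Lemma~\ref{Gm} applies to $\cK$.

It remains to check that $\chi(\cK)=c(\gamma)$. This is clear if $c(\gamma)=0$. Otherwise, by~(\ref{prod}), $\chi(\cK)$ is the value of $B(\tilde\mu,\tilde\mu-\gamma)$ at $v=1$. Restrict the matrices to the weights $\tilde\mu_0,\dots,\tilde\mu_n$ of Lemma~\ref{generic}, and let $U$ be the shift matrix. That lemma gives $P=(1+vU)^{-1}$, so $Q=1+vU$ and $B=U(1+v^{-1}U)^{-1}$. The corner entry of $B(1)$ is $(-1)^{n-1}=c(\gamma)$.
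\end{proof}

\subsection{End of the proof}
Define $e:\Lambda\to\ZZ_2$ by $e(\mu):=\ell(\mu)+p(\lambda-\mu)$, where $\ell$ is computed for the original data. Let $D$ be the diagonal matrix with the entries $(-1)^{e(\mu)}$. The reduction~\ref{rat} did not change $A$. So Proposition~\ref{count} says that $A^2(\mu,\nu)\equiv1+e(\mu)+e(\nu)$ whenever $A(\mu,\nu)\neq0$.

Proposition~\ref{BA} gives $B(1)=A$. If $A(\mu,\nu)\neq0$, it also shows that the exponent $k$ is congruent modulo $2$ to the entry of $B'(1)$ at $(\mu,\nu)$. By~(\ref{der}) this entry is $A^2(\mu,\nu)$. Hence
\begin{equation}\label{Bminus}
B(-1)=-DAD.
\end{equation}

We claim that $Q(\mu,\nu)=\sum_jq_jv^j$ contains only powers with $j\equiv e(\mu)+e(\nu)$. We use induction on $|\mu-\nu|$, the case $\mu=\nu$ being clear. The matrix $B$ is strictly triangular, so the entry of $B(s)Q(s)$ at $(\mu,\nu)$ involves only entries of $Q$ for which the claim is known. By~(\ref{der}) and~(\ref{Bminus}),
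$$\sum_jjq_j(-1)^{j-1}=-(-1)^{e(\mu)+e(\nu)}\sum_jjq_j .$$
By~(\ref{pos}), all $q_j$ are non-negative and $q_j=0$ for $j\leq0$. So this equality forces $q_j=0$ for $j\not\equiv e(\mu)+e(\nu)$, which proves the claim.

Thus $Q(-v)=DQ(v)D$, and the same identity holds for $P=Q^{-1}$. By~(\ref{P}), $H_k(\fn^-,L(\lambda))_\mu\neq0$ implies
$$k\equiv\ell(\lambda)+\ell(\mu)+p(\lambda-\mu).$$
This space has parity $p(v_\lambda)+p(\lambda-\mu)$, so its total parity is $\dex(L(\lambda))+\ell(\mu)$. Since $\gamma_0$ was arbitrary, Theorem~\ref{parity} is proved. \qed

\section{The functor $\DS_x$}\label{secDS}
We return to an arbitrary $\fg$ from~\ref{list}. By Lemma~\ref{odd} we may assume that $x=\sum x_i$ with $0\neq x_i\in\fg_{\beta_i}$, where $S=\{\beta_1,\dots,\beta_r\}$ is a simple iso-set. Let $L$ be a simple module of non-critical highest weight $\lambda$. Replacing $L$ by $\Pi L$ if necessary, we assume that $\dex(L)=0$.

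\subsection{The algebra $\fg_x$}\label{gx}
The algebra $\fg_x$ again belongs to the list~\ref{list}, see~\cite{G3}, and it can be realized as an $\fh$-stable subalgebra of $\fg$ which commutes with all $\fg_{\pm\beta_i}$. For $\dg$ of type $\fsl$, $\fgl$ or $\osp$ this subalgebra is obtained by deleting the rows and columns involved in $S$. For $D(2|1;a)$, $F(4)$, $G(3)$ it is the affinization of $\fso(2)$, $\fsl(3)$, $\fsl(2)$ respectively. This description gives the following facts.
\begin{itemize}
\item One has $\bigcap\Ker\beta_i=\fh_x\oplus\sum\CC h_{\beta_i}$, where $\fh_x:=\fh\cap\fg_x$.
\item A real root orthogonal to $S$ is a root of $\fg_x$ or lies in $\pm S+\ZZ\delta$.
\item Some $h'\in\fh$ commutes with $\fg_x$ and has $\beta_i(h')=1$ for all $i$.
\end{itemize}
Let $\fu$ (resp., $\fu^-$) be the sum of the root spaces with $\deg\alpha>0$ (resp., $\deg\alpha<0$). Both are $x$-stable. The subalgebras $\fn_x:=\fg_x\cap\fu$ and $\fn_x^-:=\fg_x\cap\fu^-$ map isomorphically onto $\DS_x(\fu)$ and $\DS_x(\fu^-)$. We write $\ell_x$ for the function $\ell$ of $\fg_x$.

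\begin{lem}\label{rho}
The restriction of $\rho$ to $\fh_x$ is a Weyl vector for $\fg_x$. If $\mu$ is non-critical and $(\mu,S)=0$, then $\ell(\mu)\equiv\ell_x(\mu|_{\fh_x})$.
\end{lem}
\begin{proof}
We may assume that $r>0$. If $\fg_x$ has no real roots, then either $\fn_x=0$, or $\dg$ is one of $\osp(2n+2|2n)$, $D(2|1;a)$, $\fgl(2n+1|2n+1)$. For these $(\rho,\delta)=0$, so the first claim holds.

Otherwise let $\rho_x$ be a Weyl vector of $\fg_x$, and let $\alpha$ be a real root of $\fg_x$ with $\alpha/2\notin\Delta$. We vary $\deg$ among the functionals which are positive on $\delta$ and vanish on no roots other than $\pm S$, keeping $S$ positive. When $\deg$ is replaced by $\deg'$, the number $(\rho,\alpha)$ decreases by
$$\sum_{\deg\alpha'>0>\deg'\alpha'}(\alpha',\alpha)\sdim\fg_{\alpha'},$$
as one sees by making one reflection at a time. This is the supertrace of $h_\alpha$ on a finite-dimensional $x$-stable space, so it can be computed on $\DS_x$ of that space. Hence $(\rho_x,\alpha)$ decreases by the same amount. Now take $\deg$ close to a generic functional vanishing on $S\cup\{\alpha\}$, with $\deg\alpha>0$. Then $\alpha$ is simple for both $\fg$ and $\fg_x$, so $(\rho,\alpha)=(\rho_x,\alpha)$. Such roots $\alpha$ span the root space of $\fg_x$, and the first claim follows.

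For the second claim, the root spaces counted by $\ell(\mu)$ span an $x$-stable subspace $U\subset\fu$. One has $\dim U\equiv\dim\DS_x(U)=\ell_x(\mu|_{\fh_x})$.
\end{proof}

\subsection{The complex $N$}
Set $N:=\bigoplus_{(\mu,S)=0}L_\mu$. The other weight spaces of $L$ form an acyclic complex for $x$, because $h_{\beta_i}\in[x,\fg_{-\beta_i}]$. So $\DS_x(L)$ is the cohomology of $(N,x)$. Using the eigenvalues of $h'$, we view $N$ as a complex of $\fg_x$-modules, in such a way that the total parity of a vector is its parity in $L$. We write $\HH$ for Lie superalgebra (co)homology with coefficients in a complex.

\begin{prop}\label{loc}
The spaces $\HH^\bullet(\fn_x,N)_\nu$ and $\HH_\bullet(\fn^-_x,N)_\nu$ are concentrated in the total parity $\ell_x(\nu)$.
\end{prop}
\begin{proof}
We may assume that $\nu=\mu|_{\fh_x}$, where $\mu\in\lambda+\ZZ\Delta$ and $(\mu,S)=0$. Such a $\mu$ is unique modulo $\ZZ S$. Let $(C,\partial)$ be the cochain complex of $\fu$ with coefficients in $L$, and set $C_{[\mu]}:=\bigoplus_{\mu'\in\mu+\ZZ S}C_{\mu'}$. This space is finite-dimensional, since $\deg$ is positive on the roots of $\fu$, and only finitely many of them have degree below a given bound.

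The algebra $\fn$ is the semidirect product of $\fu$ and the odd abelian algebra $\sum\CC x_i$. So the cochain complex of $\fn$ is $\CC[\xi_1,\dots,\xi_r]\otimes C$ with the differential $\partial+\sum\xi_ix_i$. Here $\xi_i$ has weight $-\beta_i$ and even total parity. For $j\gg0$ put $\mu_j:=\mu-j\sum\beta_i$. The substitution $\xi_i=1$ identifies the $\mu_j$-weight space of this complex with $C_{[\mu]}$, so
\begin{equation}\label{stable}
H^\bullet(\fn,L)_{\mu_j}\cong H(C_{[\mu]},\partial+x).
\end{equation}
Restriction to $\fn_x$ maps $C_{[\mu]}$ to $C^\bullet(\fn_x,N)_\nu$. By the K\"unneth formula this map is a quasi-isomorphism for the differential $x$. Filtering by the cochain degree, we see that it is also a quasi-isomorphism for $\partial+x$. Thus~(\ref{stable}) is isomorphic to $\HH^\bullet(\fn_x,N)_\nu$. By Theorem~\ref{parity} and Lemma~\ref{rho}, its total parity is $\ell(\mu_j)\equiv\ell_x(\nu)$.

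For homology we apply the odd reflections at all $\beta_i$. This changes neither $\dex(L)$, nor $\fn_x^\pm$, nor $\rho|_{\fh_x}$. The new negative part is $\fu^-\oplus\sum\CC x_i$. The same argument identifies $\HH_\bullet(\fn_x^-,N)_\nu$ with the homology of this algebra with coefficients in $L$, in the weight $\mu+j\sum\beta_i$ for $j\gg0$.
\end{proof}

\subsection{Truncation}\label{trunc}
We use the projective modules of~\cite{DGK}. Let $\Omega\subset\fh_x^*$ consist of the restrictions of the weights $\lambda-\gamma$ which are orthogonal to $S$, with $\gamma\in\NN\Delta^+$. We assign to such a restriction the degree $-\deg\gamma$. The set $\Omega$ is stable under subtracting positive roots of $\fg_x$. For $b>0$ the set $\Omega_b$ of its elements of degree $\geq-b$ is finite.

Consider the category of $\fg_x$-modules which have finite-dimensional weight spaces and weights in $\Omega$. It contains $N$. On this category the functor of taking the $\nu$-weight space is represented by a projective module $\cP(\nu)$. This module is induced from the quotient of $\cU(\fn_x)\otimes\CC_\nu$ by the weights outside $\Omega$. The exact functor $\Theta(N'):=\bigoplus_{\nu\in\Omega_b}N'_\nu$ takes values in modules over the finite-dimensional superalgebra $E:=\End(\bigoplus_{\nu\in\Omega_b}\cP(\nu))^{op}$.

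We work in the bounded derived category of finite-dimensional $E$-modules. The space $\Hom^\bullet(X,Y):=\bigoplus_{a,i}\Hom(X,\Pi^aY[i])$ is graded by the total parity $a+i$. For $\nu\in\Omega_b$ let $M_\nu$, $L_\nu$, $M_\nu^\vee$ be the images under $\Theta$ of the Verma, the simple and the dual Verma $\fg_x$-modules whose highest weight vector has weight $\nu$ and parity $\ell_x(\nu)$.

Truncate the Koszul resolution of $\CC_\nu$ over $\fn_x$ to the weights in $\Omega$, induce to $\fg_x$ and apply $\Theta$. We get a finite projective resolution of $M_\nu$. It starts with $\Theta\cP(\nu)$, and its other terms involve only weights of larger degree. Dually, we get an injective resolution of $M_\nu^\vee$. So, for a complex $N'$,
\begin{equation}\label{HomH}
\begin{aligned}
\Hom^\bullet(M_\nu,\Theta N')&\cong\Pi^{\ell_x(\nu)}\HH^\bullet(\fn_x,N')_\nu,\\
\Hom^\bullet(\Theta N',M_\nu^\vee)&\cong\Pi^{\ell_x(\nu)}\HH_\bullet(\fn^-_x,N')_\nu^*.
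\end{aligned}
\end{equation}
In particular, $\Hom^\bullet(M_\nu,M^\vee_{\nu'})$ is $\CC$ for $\nu=\nu'$ and is zero otherwise. If $\nu$ has maximal degree among the weights of $H(Y)$, the resolutions also show that $\Hom^\bullet(M_\nu,Y)$ and $\Hom^\bullet(Y,M_\nu^\vee)$ are $H(Y)_\nu$ and its dual, up to the same parity shift.

We call $X$ {\em even} if $\Hom^\bullet(M_\nu,X)$ and $\Hom^\bullet(X,M_\nu^\vee)$ are even for all $\nu\in\Omega_b$. By Proposition~\ref{loc}, $\Theta N$ is even. By Theorem~\ref{parity} for $\fg_x$, each $L_\nu$ is even.

\begin{lem}\label{split}
An even complex $X$ is a direct sum of objects $\Pi^iL_\nu[i]$.
\end{lem}
\begin{proof}
We first show that if $\Hom^\bullet(Y,M_\nu^\vee)$ is odd for all $\nu$, then $\Hom^\bullet(Y,X)$ is odd. Take $\nu$ of maximal degree among the weights of $H(Y)$, and let $Y'$ be the cone of the evaluation map
$$M_\nu\otimes\Hom^\bullet(M_\nu,Y)\to Y.$$
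The space $\Hom^\bullet(M_\nu,Y)$ is odd. The cone $Y'$ satisfies the same assumption as $Y$. Moreover, $H(Y')_\nu=0$, and any new weight of $H(Y')$ has smaller degree. The claim follows by induction, using the long exact sequence.

Now take $\nu$ of maximal degree among the weights of $H(X)$. Replacing $X$ by some $\Pi^iX[i]$, we find morphisms $M_\nu\to X\to M_\nu^\vee$ whose composition is non-zero in the weight $\nu$. Let $Y$ be the kernel of $M_\nu\to L_\nu$. Since $L_\nu$ is even, the long exact sequence shows that $\Hom^\bullet(Y,M^\vee_{\nu'})$ is odd for all $\nu'$. Hence $\Hom(Y,X)=0$, and $M_\nu\to X$ factors through $L_\nu$. Dually, $X\to M_\nu^\vee$ factors through $L_\nu$. The composition $L_\nu\to X\to L_\nu$ is non-zero in the weight $\nu$, so it is invertible. Thus $L_\nu$ is a direct summand of $X$. The complement is even, and we conclude by induction on $\dim H(X)$.
\end{proof}

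\subsection{Proof of Theorem B (2) for $\fg$}
Put $H:=\DS_x(L)$. By Lemma~\ref{split}, for every $b$ the $E$-module $\Theta H$ is a direct sum of the modules $L_\nu$. For $\nu\in\Omega_b$ the spaces $(H^{\fn_x})_\nu$ and $(H/\fn_x^-H)_\nu$ are determined by $\Theta H$. So the natural map $H^{\fn_x}\to H/\fn_x^-H$ is bijective, and the singular vectors of weight $\nu$ have parity $\ell_x(\nu)$.

Surjectivity shows that the singular vectors generate $H$. Injectivity shows that the submodule generated by a singular weight vector contains no singular vectors of lower weight, so this submodule is simple. Thus $H$ is a sum of simple highest weight modules with $\dex=0$. The multiplicities are finite, because the weight spaces of $N$ are finite-dimensional. \qed

\subsection{Proof of Theorem B (2) for $\fg^c$}
It remains to consider $\dg=\fgl(n|n)$ and the $\fg^c$-module $\Psi(L)$.

If $\dg_x\neq0$, then $\DS_x(\fg^c)=(\fg_x)^c$, and we can take $J\in\dg_x$ in Lemma~\ref{Psi}. Then $x$ preserves the decomposition $L=S(\fz^-\oplus\fj^-)\otimes L^{vac}$. The element $\Id t^j$ differs from the corresponding element of $\fg_x$ by an element of $[x,\fg]$, so the two act in the same way on $\DS_x(L)$. Hence $\DS_x(\Psi(L))=\Psi(\DS_x(L))$, and the claim follows from Lemma~\ref{Psi}.

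If $\dg_x=0$, then $\DS_x(\psl(n|n))$ is odd, abelian and two-dimensional. So $\DS_x(\fg^c)$ is a Heisenberg superalgebra extended by $d$, and it has no real roots. The level is non-zero, so $\DS_x(\Psi(L))$ is a direct sum of Fock modules. Its cohomology over the positive part therefore lies in degree zero. We apply~(\ref{stable}) to $\fg^c$. The spectral sequence of the filtration by the cochain degree degenerates, and it identifies the singular vectors of $\DS_x(\Psi(L))$ with spaces $H^\bullet(\fn^c,\Psi(L))_{\mu_j}$. As in Lemma~\ref{rho}, $\ell(\mu_j)$ is even. So all singular vectors are even, and all summands have $\dex=0$. \qed

\begin{cor}
Let $x=x'+x''$ correspond to a partition of $S$ into two parts. Then $\DS_x(L)\cong\DS_{x''}(\DS_{x'}(L))$ for each simple highest weight $\fg$-module $L$ of non-critical level.
\end{cor}
\begin{proof}
The support of $x''$ is a simple iso-set for $\fg_{x'}$. So both sides are direct sums of simple modules with $\dex$ equal to $\dex(L)$. They have the same supercharacter, and the supercharacters of these simple modules are linearly independent.
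\end{proof}

\section{Integrable modules and vertex superalgebras}\label{secend}

\subsection{End of the proof of Theorem B}\label{conj}
Let $x\in\dg_0$ be odd with $[x,x]=0$. Under the simply connected group attached to the derived algebra of the even part of $\dg_0$, the element $x$ is conjugate to a sum of root vectors for pairwise orthogonal isotropic roots from some base of $\dg_0$, see~\cite{DS},\cite{GHSS}. Using the finite Weyl group, we can arrange that this base gives the original even positive roots. The resulting element is standard. If the even part of $\dg_0$ acts locally finitely on $L$, then the group acts on $L$. So the last claim of Theorem B follows from part (2). \qed

\subsection{Proof of Theorem A}\label{pfA}
Let $\fg$ be an indecomposable symmetrizable Kac--Moody superalgebra. If $\fg$ has no isotropic simple roots, then the integrable modules in $\CO$ are completely reducible~\cite{K} and there are no non-zero standard $x$. So any map $\dex$ will do. Otherwise $\fg$ is finite-dimensional or affine~\cite{H}. The finite-dimensional case is contained in~\cite{HW},\cite{GH},\cite{G2}.

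Let $\fg$ be affine. Following~\cite{KW}, fix a component $\Delta^\#$ of the system of even real roots such that $(\rho,\delta)/(\alpha,\alpha)\geq0$ for $\alpha\in\Delta^\#$. A module in $\CO$ is {\em integrable} if $\fg_\alpha$ acts locally nilpotently for all $\alpha\in\Delta^\#$ and for all even roots $\alpha$ of $\dg_0$. This includes the modules which are integrable for all even real roots. The element $x$ may be any standard element, or any odd element of $\dg_0$ with $[x,x]=0$.

The category of integrable modules is the direct sum of its parts of fixed level. At the non-critical levels, Theorem B for $\fg$ and for $\fg_x$ shows that the map~(\ref{dex}) satisfies (Dex1) and (Dex2).

Consider the critical level. An integrable highest weight $\lambda$ satisfies $(\lambda,\delta)/(\alpha,\alpha)\geq0$ for $\alpha\in\Delta^\#$. So $(\lambda+\rho,\delta)=0$ forces $(\lambda,\delta)=0$. An integrable module of level zero in $\CO$ is killed by the root spaces of $\Delta^\#$, and these generate the ideal $[\fg,\fg]$. Hence such a module is a direct sum of one-dimensional modules, and $x$ acts on it by zero. At this level we take $\dex$ to be the parity. \qed

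\subsection{Proof of Corollary C}
The zero mode of $x$ is an odd derivation of $V_k(\dg)$ with square zero. So $\DS_x(V_k(\dg))$ is a vertex superalgebra, and $\DS_x$ takes $V_k(\dg)$-modules to modules over it, see~\cite{GS2}. As a $\dg^{(1)}$-module, $V_k(\dg)$ is a simple highest weight module which is locally finite over $\dg$. By Theorem B, $\DS_x(V_k(\dg))$ is completely reducible over $\dg_x^{(1)}$. The vertex subalgebra generated by $\dg_x$ is the submodule generated by the vacuum vector. It is a highest weight module and is completely reducible, so it is simple. Hence it is $V_k(\dg_x)$. \qed

\end{document}
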